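# A Lindström Theorem for Epistemic Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how expressive a well-behaved logic of epistemic actions can be. We consider bisimulation-invariant logics closed under the Boolean connectives, the knowledge modalities, and updates with finite action structures. The arrows of these structures are labelled by regular programs which may refer to the actual state. We prove that the modal μ-calculus is maximal among such logics with the finite model property, and that it is the only one which also has uniform interpolation. A single formula that is not equivalent to a μ-formula on finite models destroys the finite model property and, in an effectively presented logic, makes validity $\Pi^1_1$-hard. As an application, we obtain a converse to the method of reduction axioms: a dynamic operator can be added to the μ-calculus without loss of the finite model property only if it can be eliminated.

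## 1. Introduction

Logics of epistemic actions are usually built in two layers. A static language describes what the agents know, and dynamic operators describe how actions change the model. Reduction axioms then rewrite every dynamic formula as a static one. Kurz and Palmigiano [16] showed that the product update of Baltag, Moss and Solecki [2] is dual to a construction on algebras, which carries its reduction axioms with it to an intuitionistic base. Their language omits common knowledge. When common knowledge is present, reduction needs a stronger static layer: PDL is adequate [5], and so is the modal μ-calculus $L_\mu$ [6].

The present paper addresses two questions which a mathematical theory of updates should answer. How strong can the static layer be? And is reduction merely a convenient method, or is it forced on every well-behaved logic of updates?

Both questions ask for a theorem of Lindström type. The familiar modal Lindström theorems [3, 4, 17, 20] rest on compactness or on finiteness of modal depth, and common knowledge destroys both. Finding a characterization of this kind for $L_\mu$ has been a standing problem (see [3, 4]). We give one in which the finite model property takes the place of compactness, and updates take the place of relativization.

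An *update logic* is a bisimulation-invariant logic closed under the Boolean connectives, the modalities, and updates (Definition 2.5). Our updates are action structures whose arrows carry regular programs, as in [7, 11]. One of the basic programs leads back to the actual state.

**Theorem 1.1.** *Let $L$ be an update logic containing a formula which is not equivalent, on finite models, to any formula of $L_\mu$. Then $L$ lacks the finite model property. If $L$ is effective, then validity in $L$ is $\Pi^1_1$-hard and validity on finite models is $\Pi^0_1$-hard, so neither is recursively enumerable.*

**Theorem 1.2.** *$L_\mu$ is an update logic with the finite model property, and no proper extension of it is. Moreover, $L_\mu$ is the only update logic with both the finite model property and uniform interpolation.*

For the second question, let $O$ be any operation on pointed models which preserves bisimilarity, and let $\langle O\rangle\varphi$ say that $\varphi$ holds after $O$. Let $L_\mu(O)$ be the least update logic containing $L_\mu$ and closed under $\langle O\rangle$.

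**Corollary 1.3.** *$L_\mu(O)$ has the finite model property iff $\langle O\rangle\varphi$ is equivalent to a formula of $L_\mu$ for every $\varphi\in L_\mu$. If the validities of $L_\mu(O)$ are recursively enumerable, then $\langle O\rangle$ can be eliminated on finite models.*

Some enlargement of the action structures of [2] is needed for these results: Proposition 5.1 gives a counterexample for the original ones.

Let us outline the proof. We attach to each property an *index*, which counts the ways in which a finite piece of a model can influence the truth of the property. The argument then runs as follows:
$$\text{finite model property}\ \Rightarrow\ \text{finite index}\ \Rightarrow\ \text{definability in } L_\mu \text{ on finite models}.$$
For the first implication, we show that updates can store states and insert one piece of a model into another. Infinitely many inequivalent pieces can then serve as the elements of an arbitrary countable structure. The use of Myhill–Nerode classes as data comes from Zetzsche, Kuske and Lohrey [22]. A related maximality theorem for ω-words is due to Bojańczyk, Kelmendi, Stefański and Zetzsche [8].

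The second implication is a version, for Kripke models, of a theorem of Colcombet, Doumane and Kuperberg [9] on regular trees recognized by finitary algebras. We claim no priority for it, and we follow their strategy: pass to nondeterministic systems, attach maximal contexts to vertices, and reduce acceptance to a condition on paths. Since their setting is different, we give a complete proof. Our reduction to paths is an induction on edges in the style of Gimbert and Zielonka [12].

Section 2 introduces updates and update logics. Section 3 treats properties of finite index, and Section 4 proves the results stated above. Section 5 illustrates them and shows their limits, and Section 6 concludes. Some auxiliary proofs are collected in Section 7, the appendix.

## 2. Preliminaries

### 2.1. Models and the modal μ-calculus

A *vocabulary* $\tau$ consists of finitely many agents and finitely many atoms. A $\tau$-*model* is an arbitrary Kripke model $M=(W,(R_a)_a,V)$ for these agents and atoms. The *label* of a state is the set of atoms true there. A $\tau$-*property* is a class of pointed $\tau$-models closed under bisimilarity. We identify a formula with the property it defines, and write $[*]\varphi$ for "$\varphi$ holds at all reachable states".

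**Proposition 2.1.**

1. [15] *Every satisfiable formula of $L_\mu$ has a finite model.*
2. [13] *A property is definable in $L_\mu$ iff it is definable in monadic second-order logic.*
3. [10] *For every $\varphi\in L_\mu(\tau+p)$ there is a formula $\tilde\exists p\,\varphi\in L_\mu(\tau)$ which holds exactly in the pointed models bisimilar to the $\tau$-reduct of a model of $\varphi$.*

Let $(M,w)$ be finite. For each state $u$, let $\lambda_u$ describe its label, and choose a modal formula $\theta_u$ true in $M$ exactly at the states bisimilar to $u$. The *characteristic formula*
$$\chi_{M,w}:=\theta_w\wedge[*]\bigwedge_u\Big(\theta_u\to\lambda_u\wedge\bigwedge_a\big(\bigwedge_{uR_av}\Diamond_a\theta_v\wedge\Box_a\bigvee_{uR_av}\theta_v\big)\Big)$$
holds exactly in the pointed models bisimilar to $(M,w)$.

### 2.2. Updates

*Programs* over $\tau$ are given by
$$\pi::=a\mid\beta?\mid\mathsf{back}\mid\pi;\pi\mid\pi\cup\pi\mid\pi^*,$$
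where $a$ is an agent and $\beta$ is a formula of $L_\mu$. In a pointed model $(M,w)$, the program $\mathsf{back}$ denotes $W\times\{w\}$, so that it plays the role of the adverb "actually". The other constructs are interpreted as in PDL.

**Definition 2.2.** An *update* $U$ from $\tau$ to $\tau'$ consists of:

- a finite set $K$ of events, with a designated event $k$;
- a $\tau$-program $\pi^b_{ij}$ for each agent $b$ of $\tau'$ and all $i,j\in K$;
- a formula $\beta^p_i\in L_\mu(\tau)$ for each atom $p$ of $\tau'$ and each $i\in K$.

The model $U(M,w)$ has domain $W\times K$ and point $(w,k)$. We put $(u,i)R_b(v,j)$ iff $\pi^b_{ij}$ leads from $u$ to $v$ in $(M,w)$, and $(u,i)\Vdash p$ iff $u\Vdash\beta^p_i$. The update is *Boolean* if all its tests and all the $\beta^p_i$ are Boolean combinations of atoms. We write $(M,w)\Vdash\langle U\rangle\varphi$ if $U(M,w)\Vdash\varphi$.

Dually, $U$ sends the complex algebra $\mathbb A$ of $M$ to $\mathbb A^K$, with
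$$(\Diamond_bf)(i)=\bigvee_{j\in K}\langle\pi^b_{ij}\rangle f(j).$$
This is the product algebra of [16], with a matrix of programs in place of the accessibility relation of the action.

**Example 2.3.** Let $\alpha=(K,k,(\alpha_a)_a,Pre)$ be an action structure in the sense of [2, 16]. Define $U_\alpha$ by leaving the atoms unchanged, and letting $\pi^a_{ij}$ be $a;Pre(j)?$ if $i\alpha_aj$ and $\bot?$ otherwise. Then $\langle\alpha\rangle\varphi$ is equivalent to $Pre(k)\wedge\langle U_\alpha\rangle\varphi$.

**Fact 2.4.** *Updates preserve bisimilarity.*

*Proof.* A bisimulation $Z$ linking the two points is a bisimulation for every program, including $\mathsf{back}$. Hence $Z\times\mathrm{id}_K$ is a bisimulation between the updated models. ∎

### 2.3. Update logics

**Definition 2.5.** An *update logic* $L$ assigns to each vocabulary $\tau$ a set $L(\tau)$ of $\tau$-properties, called formulas, such that:

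1. $L(\tau)$ contains $\top$ and the atoms, and is closed under $\neg$, $\wedge$ and each $\Diamond_a$;
2. if $U$ is a Boolean update from $\tau$ to $\tau'$ and $\varphi\in L(\tau')$, then $\langle U\rangle\varphi\in L(\tau)$.

The logic has the *finite model property* if each of its satisfiable formulas has a finite model. It has *uniform interpolation* if each $\varphi\in L(\tau+p)$ has a strongest consequence in $L(\tau)$. It is *effective* if its formulas have numerical codes on which the operations in 1 and 2 are computable.

Renaming and enlarging the vocabulary are Boolean updates. An update logic is also closed under $\langle\pi\rangle$ and $[\pi]$, for every program $\pi$ with Boolean tests and without $\mathsf{back}$. Indeed, $\langle\pi\rangle\varphi$ is $\langle U\rangle\Diamond_b\varphi$, where $U$ defines a fresh agent $b$ by $\pi$ and changes nothing else. In particular, common knowledge is available.

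**Proposition 2.6.** *$L_\mu$ is closed under all updates. It is an update logic with the finite model property and uniform interpolation.*

*Proof.* The model $U(M,w)$ consists of $|K|$ copies of $M$, and its relations are definable in monadic second-order logic over $(M,w)$. So $\langle U\rangle\varphi$ is definable in that logic for each $\varphi\in L_\mu$. Now apply Fact 2.4 and Proposition 2.1. ∎

## 3. Properties of finite index

Throughout this section, $\Phi$ is a fixed $\tau$-property and all structures are finite.

### 3.1. Schemes and pieces

**Definition 3.1.** A *scheme* is a finite graph with a start vertex, whose vertices are *nodes* and *junctions*. A node has a label and outgoing $a$-edges, for the agents $a$ of $\tau$. A junction has only outgoing *choice edges*.

A scheme $R$ is *deterministic* if every junction has exactly one successor and there is no cycle of junctions. Contracting the choice edges then yields a pointed $\tau$-model $|R|$.

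A *morphism* of schemes preserves the start, the kinds of vertices, the labels and the edges, and maps the $a$-successors of each node *onto* the $a$-successors of its image. A *resolution* of $S$ is a deterministic scheme $R$ with a morphism to $S$. The models bisimilar to such an $|R|$ are the *instances* of $S$. The scheme $S$ is *safe* if all its instances have the property $\Phi$.

Thus an instance keeps all the edges of a node, and makes a choice at a junction. Different visits to a junction may lead to different choices.

We regard schemes as Kripke models with an additional agent $\varepsilon$ for the choice edges and an additional atom $\mathsf{nd}$ for the nodes. Let $\simeq$ be the least equivalence on schemes which contains bisimilarity and allows a junction with a single successor to be inserted on an edge or at the start. In particular, discarding unreachable vertices and unfolding shared parts into separate copies respect $\simeq$. The next two facts are proved in the appendix.

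**Fact 3.2.**

1. *If there is a morphism from $S$ to $S'$, every instance of $S$ is an instance of $S'$.*
2. *The instances of a deterministic scheme $R$ are the models bisimilar to $|R|$.*
3. *If $S\simeq S'$, then $S$ and $S'$ have the same instances.*

A *piece* is a scheme with a designated junction without successors, its *exit*. The start of a piece is called its *entry*. A piece is *deterministic* if it satisfies the conditions of Definition 3.1 except at the exit. A deterministic piece is *trivial* if choice edges lead from its entry to its exit. The piece with a single vertex is denoted by $1$.

We use three operations, always on disjoint copies:

- $PQ$ has a choice edge from the exit of $P$ to the start of the piece or scheme $Q$;
- $P^\omega$ is the scheme with a choice edge from the exit of $P$ to its entry;
- $P_1+\dots+P_m$ has a new entry with choice edges to all the entries, and a new exit with choice edges from all the exits.

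For vertices $s,g$ of $S$, let $S[s,g]$ be the piece obtained by starting at $s$ and turning $g$ into the exit. An *occurrence* of $P$ in $S$ is a copy of $P$ which is entered only at its entry, and is left only by a single choice edge from its exit.

**Fact 3.3.**

1. *Let $S$ have start $s$, and let $g$ be a vertex. Form a scheme from $g$ by replacing the target $t$ of each edge leaving $g$ with a fresh copy of $S[t,g]$, starting at a copy of $S[s,g]$, and leading all exits to $g$. This scheme, the* normal form of $S$ at $g$*, is $\simeq S$.*
2. *Given an occurrence of a piece in $S$, there are pieces $A,B$ such that, for every $Q$, the result of replacing that occurrence by $Q$ is $\simeq A(QB)^\omega$. If $S$ is deterministic, so are $A$ and $B$.*

The following relations are analogues of Arnold's congruence for ω-words [1].

**Definition 3.4.** For nontrivial deterministic pieces, put $P\equiv Q$ if, for all deterministic pieces $A,B$,
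$$|A(PB)^\omega|\in\Phi\quad\text{iff}\quad|A(QB)^\omega|\in\Phi .$$
The trivial pieces form one further $\equiv$-class. The *index* of $\Phi$ is the number of $\equiv$-classes.

For arbitrary pieces, put $P\preceq Q$ if, for all pieces $A,B$, safety of $A(QB)^\omega$ implies safety of $A(PB)^\omega$. Put $P\approx Q$ if $P\preceq Q\preceq P$.

The rest of this section proves the following theorem (cf. [9]).

**Theorem 3.5.** *A property of finite index agrees on finite models with a formula of $L_\mu$.*

**Lemma 3.6.**

1. *Replacing an occurrence in a deterministic scheme $R$ by an $\equiv$-equivalent piece gives a deterministic scheme $R'$, and $|R|\in\Phi$ iff $|R'|\in\Phi$.*
2. *Replacing an occurrence of $Q$ in a safe scheme by some $P\preceq Q$ gives a safe scheme.*
3. *$P_1+\dots+P_m$ is a least upper bound of $P_1,\dots,P_m$ for $\preceq$, and $\approx$ is a congruence for composition.*

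*Proof.* Items 1 and 2 follow from Facts 3.2 and 3.3(2). In item 1, note that a cycle of junctions can cross a deterministic piece only if the piece is trivial.

The sum is an upper bound by Fact 3.2. Suppose $P_i\preceq Q$ for all $i$, and $A(QB)^\omega$ is safe. This scheme is $\simeq A((Q+\dots+Q)B)^\omega$, and item 2 lets us replace the summands one at a time. The congruence property also follows from item 2. ∎

### 3.2. From deterministic to arbitrary pieces

From now on in this section, assume that $\Phi$ has finite index.

**Proposition 3.7.** *There are finitely many $\approx$-classes.*

*Proof.* Let $\Delta$ be a finite set of representatives for $\equiv$. A *partial resolution* of a piece $P$ is defined like a resolution, except that the vertices lying over the exit have no successor. We call these vertices its exits.

Let $N$ be a partial resolution with exits $x_1,\dots,x_m$, and let $A,B_1,\dots,B_m$ be pieces. Form a scheme $A\langle N;B_1,\dots,B_m\rangle$ as follows. It starts at the entry of $A$. The exits of $A$ and of all the $B_l$ lead to a new junction, which leads to the start of $N$. Each $x_l$ leads to the entry of $B_l$.

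A *test* is a pair $(A,\mathcal B)$ with $A\in\Delta$ and $\mathcal B\subseteq\Delta$. The piece $P$ *fails* this test if, for some partial resolution $N$ of $P$ and some $B_l\in\mathcal B$, the scheme $A\langle N;B_1,\dots,B_m\rangle$ is deterministic and its model is not in $\Phi$. There are finitely many tests. So it suffices to prove that $P\preceq Q$ whenever $Q$ fails every test that $P$ fails.

Suppose that $A(PB)^\omega$ is unsafe. Then so is $S:=A((P+Q)B)^\omega$. In a resolution of $S$, a *$P$-choice* is a vertex over the entry of $P+Q$ whose successor lies over the entry of $P$. Take a resolution $R$ with $|R|\notin\Phi$ and with as few $P$-choices as possible. If it has none, then $A(QB)^\omega$ is unsafe, as required.

Suppose that $x$ is a $P$-choice. The vertices of $R$ over $P$ form a partial resolution $N$ of $P$, started at the successor of $x$. Let $y_1,\dots,y_m$ be the successors in $R$ of the exits of $N$, and let $r$ be the start of $R$. Put $A':=R[r,x]$ and $B_l:=R[y_l,x]$. Unfolding gives
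$$R\simeq A'\langle N;B_1,\dots,B_m\rangle,$$
and the right-hand side is deterministic. By Lemma 3.6(1), $P$ fails the test formed by the representatives of $A'$ and of the $B_l$. Hence $Q$ fails it too. Applying the same lemma again, we obtain a partial resolution $N'$ of $Q$ and indices $l_1,\dots,l_n$ such that
$$R'':=A'\langle N';B_{l_1},\dots,B_{l_n}\rangle$$
is deterministic and $|R''|\notin\Phi$.

Add a copy of $N'$ to $R$, redirect $x$ to its start, and lead its $i$-th exit to $y_{l_i}$. Call the result $R'$. A cycle of junctions in $R'$ would pass through $x$ and give such a cycle in $R''$, so $R'$ is a resolution of $S$. Also $R'\simeq R''$, so $|R'|\notin\Phi$. But $R'$ has fewer $P$-choices than $R$, a contradiction. ∎

### 3.3. Certificates

Fix a finite set $Y$ of representatives for $\approx$. It is partially ordered by $\preceq$.

**Definition 3.8.** A *certificate* is a triple $\gamma=(\sigma,A,D)$. Here $\sigma$ is a label, $A\in Y$, and $D$ is a set of *directions* $d=(a,B)$, with $a$ an agent and $B\in Y$.

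The scheme $T_\gamma$ starts at a node $g$ with label $\sigma$. For each direction $d=(a,B)$, it has an $a$-edge from $g$ to a junction $j_d$. This junction leads to a copy of $B$, whose exit leads back to $g$. Put $S_\gamma:=AT_\gamma$.

The certificate is *saturated* if $S_\gamma$ is safe and, for every direction $(a,B)$ and every piece $Q$, the following holds: if $S_\gamma$ stays safe when the copy of $B$ in that direction is replaced by $B+Q$, then $Q\preceq B$.

**Definition 3.9.** An *annotation* of a finite model $M$ assigns to each state $w$ a saturated certificate $\gamma_w=(\sigma_w,A_w,D_w)$, where $\sigma_w$ is the label of $w$. It also assigns to each $a$-edge $e$ leaving $w$ a direction $d(e)=(a,B_e)\in D_w$. Every direction in $D_w$ must be assigned to some edge leaving $w$.

For a set $F$ of edges of $M$, define a scheme $S_F$ as follows. Take the disjoint union of the $S_{\gamma_w}$, and write $g_w$ and $j_{w,d}$ for their distinguished vertices. Add a start junction with choice edges to the entries of all the $A_w$. For each $e\in F$ from $w$ to $v$, add a choice edge from $j_{w,d(e)}$ to $g_v$.

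The annotation is *safe* if $S_E$ is safe, where $E$ is the set of all edges of $M$.

**Proposition 3.10.** *A finite pointed model $(M,w_0)$ has the property $\Phi$ iff $M$ has a safe annotation with $1\preceq A_{w_0}$.*

*Proof.* Given such an annotation, replace $A_{w_0}$ by $1$ in $S_E$. The result is safe. It has $(M,w_0)$ as an instance: map each state $w$ to $g_w$, and subdivide each edge $e$ leaving $w$ by a junction over $j_{w,d(e)}$. This gives a morphism because every direction is used. Hence $(M,w_0)\in\Phi$.

Conversely, let $(M,w_0)\in\Phi$. Regard $M$ as a scheme consisting of nodes, and add a start junction $s$ leading to $w_0$. This scheme is safe by Fact 3.2(2). We replace the states of $M$ by certificates, one at a time, keeping the current scheme $S$ safe.

Let $w$ be the next state. For each edge $e$ leaving $w$, let $a_e$ be its agent and $t_e$ its current target. Put $Q_e:=S[t_e,w]$ and $A':=S[s,w]$. Choose $A_w,B_e\in Y$ with $A_w\approx A'$ and $B_e\approx Q_e$. Let $\gamma$ consist of the label of $w$, the piece $A_w$ and the directions $d(e):=(a_e,B_e)$. Then $S_\gamma$ is safe, by the normal form of $S$ at $w$ and Lemma 3.6(2). Edges with equal directions give bisimilar successors, so merging them is harmless.

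If $\gamma$ is not saturated, there are a direction $d=(a,B)$ and a piece $Q\not\preceq B$ which can safely be added to it. For all $e$ with $d(e)=d$, replace $B_e$ by the representative of $B+Q$, and again merge equal directions. The scheme $S_\gamma$ stays safe, and these $B_e$ increase strictly. As $Y$ is finite, repeating this step ends with a saturated certificate $\gamma_w$ such that $Q_e\preceq B_e$ for all $e$.

Now replace $w$ in $S$ by $S_{\gamma_w}$, redirecting the edges into $w$ to $g_w$. Add a choice edge from $j_{w,d(e)}$ to $t_e$ for each $e$, and one from $s$ to the entry of $A_w$. The normal form of the new scheme at $g_w$ is, up to $\simeq$, obtained from $S_{\gamma_w}$ by the replacements
$$A_w\mapsto A_w+A',\qquad B\mapsto B+\sum_{d(e)=d}Q_e\quad\text{in each direction } d=(a,B).$$
By Lemma 3.6(3), each new piece is $\preceq$ the piece it replaces. So the new scheme is safe.

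When all states have been treated, the scheme is $S_E$ with one extra choice edge, from $s$ to $g_{w_0}$. Hence $S_E$ is safe. Finally, for $w=w_0$ the entry of $A'$ has an edge to its exit, so $1\preceq A'\approx A_{w_0}$. ∎

We next show that safety of an annotation can be checked along paths. Let $\delta_{\gamma,d}$ be the piece obtained from $T_\gamma$ by adding a choice edge from $j_d$ to a new exit. For an edge $e$ leaving $w$, put $\delta_e:=\delta_{\gamma_w,d(e)}$. For a nonempty path $\rho=e_1\dots e_n$, put $\delta_\rho:=\delta_{e_1}\cdots\delta_{e_n}$.

**Proposition 3.11.** *An annotation is safe iff the schemes*
$$A_w\,\delta_\rho\,T_{\gamma_v}\qquad\text{and}\qquad A_w\,\delta_\rho\,(\delta_\kappa)^\omega\tag{1}$$
*are safe for all states $w,v$, every nonempty path $\rho$ from $w$ to $v$, and every nonempty path $\kappa$ from $v$ to $v$.*

*Proof.* Up to $\simeq$, each scheme in (1) has a morphism to $S_E$. This proves one direction. For the other, assume that these schemes are safe. We prove by induction on $|F|$ that every $S_F$ is safe.

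Suppose first that each state has at most one outgoing edge in $F$. Then $S_F$, started at the entry of any $A_w$, is $\simeq$ to $S_{\gamma_w}$ or to a scheme of the form (1). So $S_F$ is safe.

Otherwise, let $w$ have at least two outgoing edges in $F$. Let $F_0$ be $F$ without the edges leaving $w$. For each $e\in F\setminus F_0$, with target $v$, put $Q_e:=S_F[g_v,g_w]$. The reachable part of $Q_e$ does not depend on which edges leaving $w$ are present.

The set $F_0\cup\{e\}$ is smaller than $F$, so $S_{F_0\cup\{e\}}$ is safe. Start this scheme at the entry of $A_w$, and take its normal form at $g_w$. Up to $\simeq$, the result is $S_{\gamma_w}$ with $B_e$ replaced by $B_e+Q_e$ in direction $d(e)$. Saturation now gives
$$Q_e\preceq B_e\qquad\text{for every } e\in F\setminus F_0. \tag{2}$$

The scheme $S_{F_0}$ is also safe. Up to $\simeq$, the normal form of $S_F$ at $g_w$ is obtained from that of $S_{F_0}$ by replacing $B$, in each direction $d=(a,B)$, with $B+\sum_{d(e)=d}Q_e$. By (2) and Lemma 3.6, these replacements preserve safety. So $S_F$ is safe. ∎

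### 3.4. The defining formula

*Proof of Theorem 3.5.* Introduce a fresh atom for each saturated certificate $\gamma$ and for each $B\in Y$, and denote these atoms by $\gamma$ and $B$. Write $A_\gamma$ for the second component of $\gamma$. To a pair $(\gamma,d)$ with $d=(a,B)$ a direction of $\gamma$, associate the program $\gamma?;a;B?$ and the piece $\delta_{\gamma,d}$.

The relation $\approx$ is a congruence with finitely many classes. So, for each $X\in Y$, the nonempty words of such pairs whose pieces have product $\approx X$ form a regular language. Let $\pi_X$ be the corresponding program. Let $\psi\in L_\mu$ express the following conditions.

1. Every reachable state satisfies exactly one atom $\gamma$ and exactly one atom $B$. Its $\tau$-label is the label of $\gamma$, and the directions of $\gamma$ are exactly the pairs $(a,B')$ such that $\Diamond_aB'$ holds there.
2. The certificate $\gamma$ at the point satisfies $1\preceq A_\gamma$.
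3. If $A_\gamma XT_{\gamma'}$ is unsafe, no reachable state satisfies $\gamma\wedge\langle\pi_X\rangle\gamma'$.
4. If $A_\gamma X(X')^\omega$ is unsafe, no reachable state satisfies $\gamma\wedge\langle\pi_X\rangle\,\nu q.\langle\pi_{X'}\rangle q$.

In a finite model generated by its point, condition 1 defines an annotation, in which $B_e$ is the atom at the target of $e$. In such a model, $\nu q.\langle\pi_{X'}\rangle q$ says that $\pi_{X'}^*$ leads to a $\pi_{X'}$-cycle. Moreover, $X(X')^k((X')^l)^\omega\simeq X(X')^\omega$ for $k\ge0$ and $l\ge1$. By Lemma 3.6(2), conditions 3 and 4 therefore say exactly that all the schemes (1) are safe. Propositions 3.10 and 3.11 now show that the $\tau$-reduct of every finite model of $\psi$ has the property $\Phi$.

Let $\tilde\exists\psi$ be obtained by quantifying all the fresh atoms, as in Proposition 2.1(3). If a finite $(M,w_0)$ satisfies $\tilde\exists\psi$, then $\psi\wedge\chi_{M,w_0}$ is satisfiable, and hence has a finite model. So $(M,w_0)\in\Phi$.

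Conversely, let $(M,w_0)\in\Phi$ be finite, and take an annotation as in Proposition 3.10. Define a model on $W\times Y$ by putting $(w,B')R_a(v,B)$ iff there is an $a$-edge $e$ from $w$ to $v$ with $B_e=B$. Give $(v,B)$ the label of $v$ and the atoms $\gamma_v$ and $B$. The projection to $M$ is a $\tau$-bisimulation, and it maps paths to paths with the same pieces. Hence $\psi$ holds at each $(w_0,B)$, and $(M,w_0)\Vdash\tilde\exists\psi$. ∎

## 4. The Lindström theorem

Throughout this section, $L$ is an update logic.

### 4.1. Pointers

An agent $r$ is a *pointer to* a state $u$ if $R_r=W\times\{u\}$. Consider the Boolean update which defines a fresh agent $r$ by the program $\mathsf{back}$ and changes nothing else. We write ${\downarrow}r$ for its modality. Thus ${\downarrow}r\,\varphi$ evaluates $\varphi$ with $r$ pointing to the current state, and $\langle r\rangle$ returns to that state from anywhere.

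Let $\tau^+$ extend $\tau$ by $\varepsilon$, $\mathsf{nd}$ and an atom $\mathsf{ex}$ marking exits. Pieces are then pointed $\tau^+$-models.

**Lemma 4.1.** *For every $\varphi\in L(\tau)$ there is a formula $\chi(r_1,r_2,r_3)$ of $L$ with the following properties, whenever the $r_i$ are pointers.*

1. *Its truth does not depend on the state of evaluation.*
2. *Suppose the $r_i$ point to the entries of deterministic pieces $A,P,B$, which are generated $\tau^+$-submodels, and $P$ is nontrivial. Then $\chi$ holds iff $|A(PB)^\omega|\Vdash\varphi$.*

*Proof.* Let $U_1$ have events $0,1,2,3$, with $0$ designated. It copies the $\tau^+$-structure within each of the events $1,2,3$, and makes all atoms false at event $0$. Its only other edges are $\varepsilon$-edges, given by
$$\pi^\varepsilon_{01}=r_1,\qquad\pi^\varepsilon_{12}=\pi^\varepsilon_{32}=\mathsf{ex}?;r_2,\qquad\pi^\varepsilon_{23}=\mathsf{ex}?;r_3 .$$
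Up to bisimilarity, the updated model depends only on the targets of the pointers. In the situation of item 2, its reachable part is $\simeq A(PB)^\omega$.

Put $\eta:=(\neg\mathsf{nd}?;\varepsilon)^*;\mathsf{nd}?$. Let $U_2$ be the one-event update which keeps the atoms of $\tau$ and redefines each agent $a$ of $\tau$ as $a;\eta$. It contracts the choice edges. So $\chi:=\langle U_1\rangle\langle\eta\rangle\langle U_2\rangle\varphi$ is as required. ∎

### 4.2. Interpreting first-order structures

Consider first-order signatures consisting of a constant $0$, a binary relation symbol $S$, and finitely many further relation symbols. Call a structure *generated* if every element is reachable from $0$ by finitely many $S$-steps.

**Proposition 4.2.** *Suppose some $\varphi\in L$ has infinite index. Then there is a translation $\theta\mapsto\theta^\circ$ of first-order sentences into $L$, computable if $L$ is effective, such that:*

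1. *if $\theta^\circ$ has a model, then $\theta$ has a generated model;*
2. *if $\theta$ has a countable generated model, then $\theta^\circ$ has a model;*
3. *$\theta^\circ$ has a finite model iff $\theta$ has a finite generated model.*

*Proof.* Let $\chi$ be given by Lemma 4.1. Take fresh agents $s$ and $t$, an agent $R$ for each further relation symbol, and agents $c_i$ for the argument places. First-order variables become pointers, and the constant $0$ becomes a pointer $o$. Define
$$x\sim y\ :=\ [o;t]\,{\downarrow}u\,[o;t]\,{\downarrow}v\,\big(\chi(u,x,v)\leftrightarrow\chi(u,y,v)\big).$$
Here and below, bound pointers are chosen fresh. Let $(\cdot)^\dagger$ commute with the Boolean connectives and satisfy
$$\begin{aligned}
(x=y)^\dagger&:=x\sim y,\\
S(x,y)^\dagger&:=\langle o;s^*\rangle\,{\downarrow}u\,\big(u\sim x\wedge\langle s\rangle\,{\downarrow}v\,(v\sim y)\big),\\
R(x_1,\dots,x_m)^\dagger&:=\langle o;R\rangle\,{\downarrow}u\bigwedge_{i\le m}\langle u;c_i\rangle\,{\downarrow}v\,(v\sim x_i),\\
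(\exists x\,\theta)^\dagger&:=\langle o;s^*\rangle\,{\downarrow}x\,\theta^\dagger .
\end{aligned}$$
Put $\theta^\circ:={\downarrow}o\,\theta^\dagger$.

Let $(M,w)$ be any pointed model, and let $o$ point to $w$. Then $\sim$ defines an equivalence relation on states: two states are related when $\chi$ gives the same answers on them for all pairs of $t$-successors of $w$.

The $\sim$-classes of the states $s^*$-reachable from $w$ form a structure $\mathfrak A(M,w)$. Its constant is the class of $w$, and its relations are defined by the displayed clauses, which respect $\sim$. This structure is generated, and it is finite if $M$ is. By induction on formulas,
$$(M,w)\Vdash\theta^\circ\quad\text{iff}\quad\mathfrak A(M,w)\models\theta .$$
It remains to realize each countable generated structure $\mathfrak A$ as some $\mathfrak A(M,w)$, with $M$ finite if $\mathfrak A$ is finite.

Since $\varphi$ has infinite index, there are pairwise inequivalent nontrivial deterministic pieces $P_i$, for $i\in\mathfrak A$. For $i\ne j$, choose deterministic pieces $A_{ij},B_{ij}$ witnessing $P_i\not\equiv P_j$. Let $M$ be the disjoint union of all these pieces, and let $w$ be the entry of $P_0$. Extend $M$ as follows.

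- Add $t$-edges from $w$ to the entries of all the $A_{ij}$ and $B_{ij}$.
- Add an $s$-edge from the entry of $P_i$ to that of $P_j$ whenever $S(i,j)$ holds.
- For each tuple $(i_1,\dots,i_m)$ in a relation $R$, add a new $R$-successor of $w$, with a $c_l$-edge to the entry of $P_{i_l}$ for each $l$.

The new edges belong to agents outside $\tau^+$, so the pieces remain generated $\tau^+$-submodels. The states $s^*$-reachable from $w$ are exactly the entries of the $P_i$. By Lemma 4.1, no two of them are related by $\sim$. Hence $\mathfrak A(M,w)\cong\mathfrak A$, and $M$ is finite if $\mathfrak A$ is. ∎

### 4.3. Maximality and reduction

*Proof of Theorem 1.1.* By Theorem 3.5, the given formula has infinite index, so Proposition 4.2 applies.

Let $\theta_0$ say that $S$ is the graph of an injective total function whose range omits $0$. Its only generated model for the signature $\{0,S\}$ is $\mathbb N$, up to isomorphism. So $\theta_0^\circ$ is satisfiable and has no finite model.

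Now let $L$ be effective. Let $\theta_1$ be the conjunction of $\theta_0$ and the recursive definitions of addition and multiplication, written relationally. Its generated models are standard. So, for an arithmetical sentence $\theta(X)$ with a free predicate $X$,
$$(\theta_1\wedge\theta(X))^\circ\text{ is satisfiable}\quad\text{iff}\quad\mathbb N\models\exists X\,\theta(X).$$
Thus satisfiability is $\Sigma^1_1$-hard, and validity is $\Pi^1_1$-hard.

Every finite relational structure can be expanded by $0$ and $S$ to a generated one. Hence finite satisfiability of first-order sentences reduces to finite satisfiability in $L$. The former is $\Sigma^0_1$-complete by Trakhtenbrot's theorem, so finite validity in $L$ is $\Pi^0_1$-hard. ∎

*Proof of Theorem 1.2.* Proposition 2.6 gives the positive claims about $L_\mu$. Let $L\supseteq L_\mu$ be an update logic with the finite model property, and let $\varphi\in L$. By Theorem 1.1, $\varphi$ agrees on finite models with some $\psi\in L_\mu$. The formula $\neg(\varphi\leftrightarrow\psi)$ belongs to $L$ and has no finite model, so it has no model at all. Hence $L=L_\mu$.

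For uniqueness, Lemma 7.1 shows that every update logic with the finite model property and uniform interpolation contains $L_\mu$. ∎

*Proof of Corollary 1.3.* By Theorem 1.2, $L_\mu(O)$ has the finite model property iff it equals $L_\mu$. This happens iff $L_\mu$ is closed under $\langle O\rangle$. The logic $L_\mu(O)$ is effective in its natural syntax, so the second claim follows from Theorem 1.1. ∎

Applying Proposition 4.2 to $L_\mu$ itself gives the converse of Theorem 3.5, since the index depends only on finite models.

**Corollary 4.3.** *A property agrees on finite models with a formula of $L_\mu$ iff it has finite index.*

## 5. An illustration

To apply Theorem 1.1 to an operator, it suffices to exhibit infinitely many inequivalent pieces. In the examples below the exit of $P_n$ is unreachable, so the second component of a context plays no role. We write $A_mP_n$ for the resulting model.

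*Balanced knowledge.* Consider $\bigwedge_{k\ge0}\Box_a^k\Box_b^kp$. Adding the underlying context-free program to PDL preserves decidability [14]. For $m,n\ge1$, let $A_m$ be a path of $m$ $a$-edges to the exit. Let $P_n$ be a path of $n$ $b$-edges, and let $p$ fail only at its last node. The formula holds in $A_mP_n$ iff $m\ne n$, so its index is infinite. Hence every effective update logic which expresses it has $\Pi^1_1$-hard validity.

*Repeated announcements.* Let $\theta$ say that $\Diamond_b\top\wedge\Box_c\bot$ holds after some number of public announcements of $\Diamond_a\top$. Let $P_n$ be an $a$-chain of $n$ nodes. Let the entry of $A_m$ have an $a$-loop, a $b$-edge to the exit, and a $c$-edge to an $a$-chain of $m$ nodes. Each announcement removes the last remaining node of each chain, so $\theta$ holds in $A_mP_n$ iff $m<n$. Again the index is infinite. Miller and Moss [18] proved high undecidability of iterated announcements by a direct encoding. In an update logic, this one formula already causes it.

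Finally, we show that the hypothesis on updates cannot simply be replaced by closure under product update.

**Proposition 5.1.** *There is a bisimulation-invariant extension of $L_\mu$ with the finite model property which is proper even on finite models, and is closed under $\neg$, $\wedge$, all $\Diamond_a$, and $\langle\alpha\rangle$ for all action structures $\alpha$ with preconditions in $L_\mu$.*

*Proof.* Call a property *locally definable* if every pointed model satisfies some formula of $L_\mu$ which entails either the property or its negation. These properties include $L_\mu$. They are closed under the Boolean connectives, and under $\langle\alpha\rangle$ by Proposition 2.6. Let $L$ be their closure under $\neg$, $\wedge$ and the $\Diamond_a$. The usual reduction axioms push $\langle\alpha\rangle$ through these connectives, so $L$ is closed under $\langle\alpha\rangle$.

We prove the finite model property by induction on the nesting depth $m$ of the $\Diamond_a$ above the locally definable properties. Let $(M,w)\Vdash\varphi$. Each locally definable property occurring outside all modalities is decided by a formula of $L_\mu$ true at $w$. If $m=0$, the claim follows from Proposition 2.1(1).

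Let $m>0$. By unfolding guarded fixed points, every formula of $L_\mu$ is a Boolean combination of atoms and formulas $\Diamond_a\psi$ with $\psi\in L_\mu$. So $\varphi$ is entailed by a conjunction, true at $w$, of literals and formulas $\Diamond_a\varphi_i$ and $\Box_a\varphi_j$, where all $\varphi_i,\varphi_j$ have depth less than $m$. For each conjunct $\Diamond_a\varphi_i$, the induction hypothesis gives a finite model of $\varphi_i$ together with the $\varphi_j$ under $\Box_a$. Attach these models to a new root with the label of $w$.

To see that $L$ is a proper extension, let $\Phi$ say that all maximal $a$-paths from the point have the same finite length. Every pointed model has an infinite $a$-path, or two maximal $a$-paths of specified different lengths, or only maximal $a$-paths of one specified length. Each of these cases is expressible in $L_\mu$, so $\Phi$ is locally definable. Let $P_n$ be an $a$-chain of $n$ nodes, and let the entry of $A_m$ have $a$-edges to the exit and to an $a$-chain of $m$ nodes. Then $A_mP_n\in\Phi$ iff $m=n$, and Corollary 4.3 applies. ∎

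## 6. Conclusion

Within update logics, the finite model property puts an exact ceiling on expressive power, and that ceiling is the modal μ-calculus. It also makes reduction necessary: any further dynamic operator which preserves the finite model property is eliminable. Three questions remain open.

First, we use $\mathsf{back}$ both to store states and to close loops. Proposition 5.1 shows that product updates alone are too weak, but the logic constructed there is not required to be closed under common knowledge. We do not know whether Theorem 1.2 holds for updates with arbitrary regular programs and without $\mathsf{back}$.

Second, recursive axiomatizability yields definability in $L_\mu$ only on finite models. It would be interesting to know which axiomatizable update logics differ from $L_\mu$ on infinite ones.

Third, our base logic is classical and our models are Kripke models. The algebraic approach of [16] suggests looking for analogues on Heyting algebras, where common knowledge and fixed points are now being studied [19, 21], and on coalgebras, in the spirit of [17].

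## 7. Appendix

### 7.1. Facts on schemes

*Proof of Fact 3.2.* Item 1 holds because morphisms compose.

For item 2, a morphism between deterministic schemes sends the unique successor of a junction to the unique successor of its image. It therefore induces a bounded morphism between the contracted models. The identity map shows that $|R|$ is itself an instance of $R$.

For item 3, a junction with a single successor can be inserted into a resolution, or contracted from it, without changing its model. Now let $Z$ be a bisimulation between $S$ and $S'$, and let $f:R\to S$ be a resolution. Define $R'$ on the pairs $(x,s')$ with $f(x)\,Z\,s'$, starting at the pair of starts.

If $x$ is a junction with successor $y$, choose one successor $t'$ of $s'$ with $f(y)\,Z\,t'$, and let $(y,t')$ be the successor of $(x,s')$. If $x$ is a node, give $(x,s')$ the label of $x$ and an $a$-edge to every pair $(y,t')$ of $R'$ such that $y$ and $t'$ are $a$-successors of $x$ and $s'$.

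The scheme $R'$ is deterministic. The back and forth conditions for $Z$, together with the surjectivity condition for $f$, make both projections morphisms. So $R'$ is a resolution of $S'$, and $|R'|$ is bisimilar to $|R|$ by item 2. ∎

*Proof of Fact 3.3.* For item 1, contract the exits of all the copies into $g$. Sending each remaining vertex to its original then gives a bisimulation with $S$.

For item 2, route through a new junction $h$ all edges which enter the occurrence from outside or from its exit. Do the same with the start, if it is the entry of the occurrence. Let $s$ be the resulting start and $e$ the successor of the exit. Take $A:=S[s,h]$ and $B:=S[e,h]$, deleting from both the occurrence, which is now unreachable. After the occurrence is replaced by $Q$, the scheme unfolds to $A(QB)^\omega$, up to inserted junctions. The construction preserves determinism. ∎

### 7.2. Fixed points from uniform interpolation

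**Lemma 7.1.** *An update logic $L$ with the finite model property and uniform interpolation contains $L_\mu$.*

*Proof.* We show by induction on $\beta\in L_\mu$ that substituting formulas of $L$ for the free variables of $\beta$ yields a formula of $L$. The Boolean and modal cases are immediate, and least fixed points are dual to greatest ones.

Consider $\nu p.\beta(p,\bar q)$ and formulas $\bar\xi\in L(\tau)$. Here $\tau$ contains the agents of $\beta$ and does not contain $p$. Let $G$ be the property $\nu p.\beta(p,\bar\xi)$. By the induction hypothesis,
$$\varphi:=p\wedge[*]\big(p\to\beta(p,\bar\xi)\big)$$
belongs to $L(\tau+p)$. Let $\theta\in L(\tau)$ be its strongest consequence. Interpreting $p$ as $G$ shows that $G$ entails $\theta$ on all models. Also, $\varphi$ entails $G$, since it makes $p$ a post-fixed point on the reachable states.

Suppose that a finite $(M,w)$ satisfies $\theta$. The characteristic formula $\chi_{M,w}$ belongs to $L(\tau)$, and $\theta$ does not entail its negation. So $\varphi$ does not entail its negation either, and some model of $\varphi$ is $\tau$-bisimilar to $(M,w)$. Hence $(M,w)$ satisfies $G$.

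Thus $\theta$ and $G$ agree on finite models, and $\theta\to\beta(\theta,\bar\xi)$ holds on all of them. This formula belongs to $L$ by the induction hypothesis, so the finite model property makes it valid. Therefore $\theta$ is a post-fixed point in every model, and it entails $G$. We conclude that $G=\theta\in L$. ∎
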